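\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\Ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\crn}{\operatorname{cr}}

\begin{document}

\title{\bf Determining the minimum size of maximal 1-planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is {\it $1$-planar} if it can be drawn with at most one crossing on every edge, and {\it maximal $1$-planar} if adding any new edge destroys this property. Write $M(n)$ for the least number of edges in such a maximal graph on $n$ vertices. Brandenburg et al.\ constructed examples with $\frac{45n-84}{17}$ edges. The best lower bound has been $\Ceil{\frac73n}-3$, which Huang, Ouyang, Zhang and Dong proved for all maximal $1$-plane graphs. In this paper, we close the gap: we show that $M(n)\ge\frac{45n-84}{17}$ for all $n\ge3$, characterize the graphs attaining this bound, and determine $M(n)$ for every $n\ge17$. We also strengthen the bound for maximal $1$-plane graphs by a term linear in the crossing number, with the best possible coefficient.
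\end{abstract}

\section{Introduction}\label{sec1}

\subsection{The sizes of sparse maximal 1-plane and 1-planar graphs}

Graphs in this paper are finite and simple, unless they are called multigraphs. Drawings are on the sphere, and edges with a common end never cross. A drawing is {\it $1$-planar} if it has at most one crossing on every edge, and a graph with such a drawing is {\it $1$-planar}. This class goes back to Ringel \cite{GR}; see \cite{KLM} for a survey. A {\it $1$-plane graph} is a graph with a fixed $1$-planar drawing.

There are two notions of maximality. A $1$-plane graph is {\it maximal $1$-plane} if no edge joining two non-adjacent vertices can be inserted in the given drawing so that it stays $1$-planar. A $1$-planar graph $G$ is {\it maximal $1$-planar} if $G+xy$ is not $1$-planar for any two non-adjacent vertices $x$ and $y$. Let $m(n)$ and $M(n)$ be the minimum sizes of a maximal $1$-plane graph and of a maximal $1$-planar graph of order $n$, respectively. Every $1$-planar drawing of a maximal $1$-planar graph is maximal $1$-plane, so $M(n)\ge m(n)$.

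A $1$-planar graph of order $n\ge3$ has at most $4n-8$ edges \cite{BSW,PT}, and it is {\it optimal} if it has exactly this many. Maximal graphs can be much sparser. Hud\'ak, Madaras and Suzuki \cite{HMS} found maximal $1$-planar graphs of size $\frac83(n-2)$, and Brandenburg et al.\ obtained the following examples.

\begin{theorem}[\cite{Br}]\label{thm-Br}
For infinitely many $n$ we have $m(n)\le\frac73n-3$, and for infinitely many $n$ we have $M(n)\le\frac{45n-84}{17}$.
\end{theorem}

They also gave the lower bounds $m(n)\ge2.1n-O(1)$ and $M(n)\ge\frac{28}{13}n-O(1)$. Bar\'at and T\'oth \cite{BT} raised both to $\frac{20}{9}n-\frac{10}{3}$. Huang, Ouyang, Zhang and Dong then settled the problem for fixed drawings.

\begin{theorem}[\cite{HOZD}]\label{thm-H}
If $n\ge5$, then $m(n)=\Ceil{\frac73n}-3$.
\end{theorem}

Larger bounds are known under higher connectivity \cite{OHZD}. To our knowledge, however, Theorem~\ref{thm-H} also gives the best general lower bound on $M(n)$, which leaves the leading coefficient between $\frac73\approx2.333$ and $\frac{45}{17}\approx2.647$. In this paper, we show that the upper value is the true one. The terms ``assembly'', ``part'' and ``seam'' are defined in Subsection~\ref{sec1.2}.

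\begin{theorem}\label{main1}
Every maximal $1$-planar graph of order $n\ge3$ has at least $\frac{45n-84}{17}$ edges. The maximal $1$-planar graphs attaining this bound are exactly the assemblies of copies of $K_3$ and $K_{2,2,2,2}$ in which every seam lies in exactly one part isomorphic to $K_3$.
\end{theorem}

\begin{theorem}\label{main2}
For every $n\ge17$,
\[
M(n)=\begin{cases}
\Ceil{\frac{45n-84}{17}}+1,&\text{if } n\equiv6\pmod{17}\text{ or }n\in\{17,18,24\},\\[1mm]
\Ceil{\frac{45n-84}{17}},&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The same method strengthens the lower bound of Theorem~\ref{thm-H} on the whole class of maximal $1$-plane graphs. Here $\crn(G)$ is the crossing number of the underlying graph, not the number of crossings in the given drawing.

\begin{theorem}\label{main3}
Let $G$ be a maximal $1$-plane graph of order $n\ge5$, and let $c=\crn(G)$.
\begin{enumerate}
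\item[(a)] We have $|E(G)|\ge\Ceil{\frac{7n-11}{3}}+\Ceil{\frac{5c}{6}}$. This bound is attained whenever $c\ge6$, $c\not\equiv1\pmod6$ and $n=3c+2$.
\item[(b)] We have $|E(G)|\ge\frac73n-3$, and $|E(G)|\ge\frac73n-2$ if $c\ge1$. In particular, every maximal $1$-plane graph of order $n$ and size $m(n)$ is a drawing of a planar graph.
\end{enumerate}
\end{theorem}

The first inequality in (b) is the lower bound of Theorem~\ref{thm-H}. It comes out as a by-product, as our proofs do not use the $K_4$-extensions of \cite{Br,BT,HOZD}.

Several of our tools have appeared before. Surrounding each crossing by four uncrossed arcs and cutting along the resulting parallel edges are standard devices in graph drawing; see \cite{ABK,Br4}. The description of a graph by the faces of a plane multigraph comes from the theory of map graphs \cite{CGP,Br4}. Attaching vertices of degree two to uncrossed edges of a dense graph is the idea behind the examples in \cite{Br,HMS}, and charging such vertices to the corners of crossings is done in \cite{BT,HOZD}. Ouyang, Huang and Zhang \cite{OHZ} studied assemblies with only optimal parts and proved them maximal $1$-planar; Proposition~\ref{assembly} extends their argument. The new ingredient is the count of ``lunes'' in Section~\ref{sec4}, which leads to an exact formula for the size of any maximal $1$-planar graph (Proposition~\ref{identity}).

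\subsection{Terminology and definitions}\label{sec1.2}

The order and size of a graph or multigraph $G$ are written $n(G)$ and $e(G)$. An edge of a $1$-plane graph is {\it clean} if it is not crossed. A face of a plane multigraph is a {\it $k$-face} if its boundary is a cycle of length $k$.

A {\it part} is an optimal $1$-plane graph or a crossing-free drawing of $K_3$ or $K_4$. In the last two cases the part is called {\it complete}. The clean edges of a part are its {\it seams}. {\it Assemblies} are defined recursively. A single part is an assembly. If we take two disjoint assemblies and identify a seam of one with a seam of the other, keeping the common edge, then the resulting graph is an assembly, and it inherits the parts and seams of both. An assembly is {\it admissible} if no seam lies in two complete parts.

For example, $K_{2,2,2,2}$ is the cube with both diagonals added in every face. Attaching a triangle along each of its twelve seams gives an admissible assembly of order $20$ and size $48$, which attains the bound of Theorem~\ref{main1}.

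The paper is arranged as follows. Section~\ref{sec2} collects facts on optimal graphs. Section~\ref{sec3} associates a frame with every maximal $1$-plane graph and splits it into pieces. Section~\ref{sec4} studies pieces and lunes, and Section~\ref{sec5} derives an inequality for maximal $1$-plane graphs and an identity for maximal $1$-planar graphs. Section~\ref{sec6} gives the constructions and proves Theorems~\ref{main1}, \ref{main2} and~\ref{main3}.

\section{Preliminaries}\label{sec2}

We use the following known description of optimal graphs.

\begin{lemma}[\cite{BSW,Su}]\label{opt}
\begin{enumerate}
\item[(a)] An optimal $1$-planar graph of order $n\ge3$ exists if and only if $n=8$ or $n\ge10$. The only one of order $8$ is $K_{2,2,2,2}$.
\item[(b)] In every $1$-planar drawing of an optimal graph of order $n$, the clean edges form a spanning quadrangulation with $2n-4$ edges and $n-2$ faces, and each of these faces contains its two crossing diagonals.
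\end{enumerate}
\end{lemma}

Thus the crossed edges of an optimal $1$-plane graph cut the sphere into $2n-4$ open regions, one for each clean edge $uv$. This region contains the interior of $uv$, and the only vertices on its boundary are $u$ and $v$. Following \cite{HOZD}, we call it the {\it nest} at $uv$.

\begin{lemma}\label{rigid}
Let $H$ be a $1$-planar graph with an optimal subgraph $A$. Then $A$ is an induced subgraph of $H$, and each component of $H-V(A)$ has at most two neighbours in $V(A)$.
\end{lemma}

\begin{proof}
Take a $1$-planar drawing of $H$ and apply Lemma~\ref{opt}(b) to the inherited drawing of $A$. An edge outside $E(A)$ cannot cross an edge that is already crossed in $A$, so its interior lies in a single nest of $A$. If both its ends were in $V(A)$, it would be parallel to a clean edge of $A$, which is impossible. Moreover, each component of $H-V(A)$ lies in one nest, together with the interiors of the edges joining it to $A$. The result follows.
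\end{proof}

\section{Frames and the splitting operation}\label{sec3}

A {\it frame} is a connected loopless plane multigraph $P$ all of whose faces are $3$-faces or $4$-faces. Let $\Gamma(P)$ be the graph on $V(P)$ in which two distinct vertices are adjacent if and only if they lie on a common face of $P$.

A {\it diagonal} of a $4$-face is a pair of opposite vertices of that face. It is {\it redundant} if its two vertices are joined by an edge of $P$. The frame is {\it proper} if no pair is a diagonal of two different $4$-faces. We write $f_3(P)$ and $f_4(P)$ for the numbers of $3$-faces and $4$-faces, and $z(P)$ for the number of $4$-faces with no redundant diagonal.

\begin{lemma}\label{draw}
In any frame $P$, each $4$-face has at most one redundant diagonal. The graph $\Gamma(P)$ is $1$-planar, and $\crn(\Gamma(P))\le z(P)$.
\end{lemma}

\begin{proof}
Suppose that both diagonals of a $4$-face are redundant, and draw them inside the face. Together with the corresponding edges of $P$, they form two closed curves which meet in a single crossing point. This is impossible on the sphere.

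Now draw every non-redundant diagonal inside its face, and keep one edge from each class of parallel edges. This gives a $1$-planar drawing of $\Gamma(P)$ with at most $z(P)$ crossings.
\end{proof}

\begin{proposition}\label{frame}
Let $G$ be a maximal $1$-plane graph with $n(G)\ge3$. Then there is a proper frame $P$ with $\Gamma(P)=G$ and with the following properties:
\begin{enumerate}
\item[(1)] if an edge $uv$ of $P$ lies on two $3$-faces $uvx$ and $uvy$ with $x\ne y$, then $xy\in E(G)$; and
\item[(2)] if the drawing has the fewest crossings among all $1$-planar drawings of $G$, then no diagonal of $P$ is redundant.
\end{enumerate}
\end{proposition}

\begin{proof}
We add {\it new arcs} between vertices. Each new arc will meet $G$ and the other new arcs only at its ends.

For every crossing $\alpha$, say of $v_1v_3$ and $v_2v_4$, draw four new arcs close to the curves $v_1\alpha v_2$, $v_2\alpha v_3$, $v_3\alpha v_4$ and $v_4\alpha v_1$. They enclose the two crossing edges and nothing else. Consider the plane multigraph on $V(G)$ formed by the clean edges and the new arcs. Each crossing lies in its own $4$-face, which we call {\it special}. The other faces contain no point of $G$. By adding new arcs in non-special faces, make the multigraph connected.

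Suppose that a non-special face has a boundary walk of length at least $4$, and let $u_1,u_2,u_3,u_4$ be the vertices at four consecutive corners. We cannot have both $u_1=u_3$ and $u_2=u_4$, since joining these two pairs of corners inside the face would give two closed curves meeting in a single crossing point. So a new arc which is not a loop cuts off a face of length $3$ and shortens the rest of the face. Repeat this until every non-special face has length at most $3$.

As there are no loops, a face of length $3$ is a $3$-face. As $n(G)\ge3$, a face of length $2$ is bounded by two parallel edges. At least one of them is a new arc, because $G$ is simple, and we delete such an arc. This merges the face into a neighbouring face without changing the vertex sequence of the latter. When no face of length $2$ remains, we have a frame $P$ whose $4$-faces are the special faces.

By the maximality of $G$, the ends of each new arc are adjacent in $G$. The diagonals of $P$ are exactly the crossed edges of $G$, each occurring once, and all clean edges belong to $P$. Hence $P$ is proper and $\Gamma(P)=G$.

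In the situation of (1), join $x$ to $y$ through the two $3$-faces, crossing their common edge once. This curve crosses at most one edge of $G$, which is clean and has ends $u$ and $v$. So $xy\in E(G)$ by maximality.

For (2), a redundant diagonal is a crossed edge of $G$ parallel to a new arc. Redrawing the edge along that arc would remove a crossing.
\end{proof}

Let $u$ and $v$ be joined by exactly $k\ge1$ edges of a frame $P$. These edges cut the sphere into $k$ open regions, the {\it lunes} at $\{u,v\}$. For $k=1$, the only lune is the sphere slit along the edge. A lune has two sides, each running along an edge $uv$, and the two faces in the lune along these sides are its {\it side faces}. The total number of lunes of $P$ is $e(P)$. Since every face lies in a single lune at $\{u,v\}$,
\begin{equation}\label{sep}
\text{vertices in different lunes at $\{u,v\}$ are non-adjacent in $\Gamma(P)$.}
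\end{equation}

\medskip
\noindent{\bf Splitting operation.} Suppose that $P$ has parallel edges $g$ and $g'$ with ends $u$ and $v$. The closed curve $g\cup g'$ bounds two closed discs. Each disc is a union of faces, so it has a vertex in its interior. In each disc, identify $g$ with $g'$. This gives two frames $P'$ and $P''$ of smaller order, with $V(P')\cap V(P'')=\{u,v\}$, both containing an edge $uv$.

\medskip
Repeated splitting ends with a collection of simple frames. We fix one such collection and call its members the {\it pieces} of $P$.

\begin{lemma}\label{split}
Let $P$ be a frame with $b$ pieces, and let the sums below run over all pieces $B$.
\begin{enumerate}
\item[(1)] Each face of $P$ is a face of exactly one piece, and $z(P)=\sum z(B)$. If $P$ is proper, then so is every piece.
\item[(2)] $n(P)-2=\sum(n(B)-2)$ and $e(\Gamma(P))-1=\sum(e(\Gamma(B))-1)$.
\item[(3)] Exactly $e(P)-(b-1)$ pairs of vertices are adjacent in $P$.
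\item[(4)] The lunes at $\{u,v\}$ correspond bijectively to the pieces containing an edge $uv$. The side faces of a lune are the two faces incident with $uv$ in the corresponding piece.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to examine one splitting of $P$ into $P'$ and $P''$, along two edges with ends $u_0$ and $v_0$.

The faces of $P$ are divided between $P'$ and $P''$. The only pair of vertices common to both frames is $\{u_0,v_0\}$, and it is joined by an edge in both. Hence a diagonal is redundant in $P$ if and only if it is redundant in the frame containing its face. Also, $\Gamma(P)$ is the union of $\Gamma(P')$ and $\Gamma(P'')$, which share exactly two vertices and one edge. This gives (1) and (2).

We have $e(P')+e(P'')=e(P)$, while the total number of adjacent pairs goes up by one. In a simple frame, adjacent pairs and edges are equal in number. This gives (3).

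The lunes at $\{u_0,v_0\}$ are divided between $P'$ and $P''$ and keep their side faces. Any other adjacent pair $\{u,v\}$ has a vertex, say $u$, interior to one of the two discs. The cyclic order of edges and faces around $u$ is unchanged by the splitting, and it determines the lunes at $\{u,v\}$ and their side faces. Finally, a simple frame has one lune for each edge. This gives (4).
\end{proof}

\section{Properties of pieces and lunes}\label{sec4}

A lune is {\it closed}, {\it mixed} or {\it open} according as two, one or none of its side faces are $4$-faces. In a simple frame, we apply the same words to the edges. Let $q(P)$ and $r(P)$ be the numbers of closed and mixed lunes of a frame $P$. By Lemma~\ref{split}(4), $q(P)$ is the sum of $q(B)$ over the pieces $B$ of $P$.

\begin{lemma}\label{piece}
Let $B$ be a simple proper frame. Then
\begin{equation}\label{euler}
\begin{gathered}
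n(B)-2=f_4(B)+\tfrac12f_3(B),\qquad 2q(B)+r(B)=4f_4(B),\\
e(\Gamma(B))=3(n(B)-2)+z(B).
\end{gathered}
\end{equation}
Moreover, $B$ is of one of the following three kinds:
\begin{enumerate}
\item[(1)] a {\rm quadrangulation}: $f_3(B)=r(B)=0$, the graph $\Gamma(B)$ is optimal, and $z(B)=f_4(B)\in\{6,8,9,10,\dots\}$;
\item[(2)] a {\rm triangulation}: $f_4(B)=q(B)=r(B)=0$ and $f_3(B)=2n(B)-4$;
\item[(3)] a {\rm hybrid}: $f_4(B)\ge1$, $f_3(B)\ge2$ and $r(B)\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the argument $B$ from the parameters. The first equality follows from $2e(B)=4f_4+3f_3$ and Euler's formula. The second counts the incidences between edges and $4$-faces. In particular, $f_3$ and $r$ are even. By Lemma~\ref{draw} there are $f_4+z$ non-redundant diagonals, and they are distinct because $B$ is proper. Hence $e(\Gamma(B))=3f_4+\frac32f_3+z$, which is the third equality.

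If $f_3=0$, then $B$ is bipartite, so no diagonal is redundant. Thus $z=f_4=n(B)-2$ and $e(\Gamma(B))=4n(B)-8$, and (1) follows from Lemmas~\ref{draw} and~\ref{opt}(a). If $f_4=0$, then (2) holds.

Assume that both kinds of faces occur. Then $f_3\ge2$ by parity, and some edge is mixed. Going around a vertex, the length of the faces changes an even number of times, so each vertex is incident with an even number of mixed edges. The mixed edges therefore contain a cycle. As $B$ is simple, $r\ge3$, and so $r\ge4$ by parity.
\end{proof}

For a simple proper frame $B$, define the integer
\[
\gamma(B)=f_3(B)+\tfrac12r(B)-3.
\]

\begin{lemma}\label{gamma}
Let $B$ be a triangulation or a hybrid with $n(B)\ge4$. Then $\gamma(B)\ge1$. If $\gamma(B)=1$ and $z(B)\le1$, then $n(B)=4$ and $q(B)=0$.
\end{lemma}

\begin{proof}
For a triangulation, $\gamma(B)=2n(B)-7$ and $q(B)=0$, so the statement is clear. For a hybrid, Lemma~\ref{piece}(3) gives $\gamma(B)\ge1$, with equality only if $f_3(B)=2$ and $r(B)=4$.

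Assume this equality, and let $z(B)\le1$. Of the six incidences between edges and $3$-faces, four come from mixed edges. So the two $3$-faces share exactly one edge $g$. All faces of $B-g$ have length $4$, and hence $B-g$ is bipartite. The two vertices of a diagonal have the same colour, so a redundant diagonal must consist of the ends of $g$. Since $B$ is proper, there is at most one redundant diagonal. Thus $f_4(B)\le z(B)+1\le2$.

If $f_4(B)=2$, then $B-g$ is a bipartite graph with five vertices and six edges, that is, $K_{2,3}$. Its two vertices of degree $3$ form a diagonal of both $4$-faces of $B$, a contradiction. Hence $f_4(B)=1$, and (\ref{euler}) gives $n(B)=4$ and $q(B)=0$.
\end{proof}

The next two lemmas express the two notions of maximality in terms of lunes.

\begin{lemma}\label{lune1}
Let $G$ be a maximal $1$-plane graph with $n(G)\ge4$, and let $P$ be the frame of Proposition~\ref{frame}. Then at most $q(P)$ pieces of $P$ have order $3$.
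\end{lemma}

\begin{proof}
Let $u$ and $v$ be joined by $k\ge2$ edges of $P$. None of these edges lies on two $3$-faces: the third vertices of such faces would lie in different lunes, contrary to (\ref{sep}) and Proposition~\ref{frame}(1). So at least $k$ of the $2k$ sides of these edges belong to $4$-faces. It follows that at $\{u,v\}$ there are at least as many closed lunes as open lunes.

A piece of order $3$ is not all of $P$, so it was produced by a splitting. Hence it has an edge whose ends are joined by at least two edges of $P$. By Lemma~\ref{split}(4), this edge of the piece corresponds to an open lune, and different pieces give different lunes. Summing over all pairs joined by at least two edges proves the lemma.
\end{proof}

\begin{lemma}\label{lune2}
Let $P$ be a frame such that $G=\Gamma(P)$ is maximal $1$-planar. Then at each adjacent pair of $P$, at most one lune is not closed.
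\end{lemma}

\begin{proof}
Suppose that two different lunes at $\{u,v\}$ have side faces $uvx$ and $uvy$, respectively. Then $x\ne y$, and $xy\notin E(G)$ by (\ref{sep}).

Cut the sphere along all the edges $uv$. Each lune becomes a closed disc bounded by two arcs from $u$ to $v$. These discs can be glued back along the arcs in any cyclic order, each one reflected or not, with $u$ matched to $u$ and $v$ to $v$. The result is always a frame with the same faces as $P$. Glue them so that $uvx$ and $uvy$ share an edge $uv$, and then delete this edge. The two $3$-faces merge into the $4$-face $uxvy$, and we obtain a frame $P^*$ with $\Gamma(P^*)=G+xy$. By Lemma~\ref{draw}, $G+xy$ is $1$-planar, a contradiction.
\end{proof}

\section{An inequality and an identity involving order and size}\label{sec5}

\subsection{An inequality for maximal 1-plane graphs}

\begin{proposition}\label{ineq}
Let $G$ be a maximal $1$-plane graph with $n(G)\ge5$, let $P$ be the frame of Proposition~\ref{frame}, and let $z=z(P)$. Then
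\[
3e(G)-7n(G)+11\ge3\Ceil{5z/6}.
\]
If $z\le1$, then $3e(G)-7n(G)+11\ge3z+2$.
\end{proposition}

\begin{proof}
The left-hand side equals $3(e(G)-1)-7(n(G)-2)$. By Lemma~\ref{split}(2) and (\ref{euler}), it is the sum over all pieces $B$ of
\[
2f_4(B)+f_3(B)-3+3z(B)=q(B)+\gamma(B)+3z(B).
\]
A piece of order $3$ has $q(B)=z(B)=0$ and $\gamma(B)=-1$. By Lemma~\ref{lune1}, the terms $q(B)$ make up for all such pieces. Hence, with $\mathcal B$ denoting the set of pieces of order at least $4$,
\begin{equation}\label{e5}
3e(G)-7n(G)+11\ge3z+\sum_{B\in\mathcal B}\gamma(B).
\end{equation}
A quadrangulation has $\gamma(B)=-3$ and $z(B)\ge6$, so there are at most $\lfloor z/6\rfloor$ of them. All other members of $\mathcal B$ have $\gamma(B)\ge1$ by Lemma~\ref{gamma}. The first inequality follows, as $z-\lfloor z/6\rfloor=\Ceil{5z/6}$.

Now let $z\le1$, so that no piece is a quadrangulation. Suppose that the sum in (\ref{e5}) is at most $1$. By Lemma~\ref{gamma}, either $\mathcal B$ is empty, or it consists of one piece $B$ with $n(B)=4$ and $q(B)=0$. In both cases $q(P)=0$, so by Lemma~\ref{lune1} there is no piece of order $3$. Then $n(G)\le4$, a contradiction. Hence the sum is at least $2$.
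\end{proof}

\subsection{An identity for maximal 1-planar graphs}

For a graph $G$ and a simple proper frame $B$, put
\[
\xi(G)=17e(G)-45n(G)+84,\qquad
\varphi(B)=f_4(B)+3f_3(B)+\tfrac{11}{2}r(B)-6.
\]
Lemma~\ref{piece} gives
\begin{equation}\label{phi}
\varphi(B)\ \begin{cases}
=f_4(B)-6\in\{0,2,3,4,\dots\},&\text{if $B$ is a quadrangulation,}\\
=6(n(B)-3),&\text{if $B$ is a triangulation,}\\
\ge23,&\text{if $B$ is a hybrid.}
\end{cases}
\end{equation}

\begin{proposition}\label{identity}
Let $G$ be a maximal $1$-planar graph with $n(G)\ge3$. Take a $1$-planar drawing of $G$ with the fewest crossings, and let $P$ be the frame of Proposition~\ref{frame}. Let $b$ be the number of pieces of $P$, and let $s$ be the number of adjacent pairs of $P$ at which all lunes are closed. Then $q(P)=b-1+s$, and
\begin{equation}\label{id}
\xi(G)=11s+\sum_B\varphi(B),
\end{equation}
where the sum runs over all pieces.
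\end{proposition}

\begin{proof}
By Lemmas~\ref{lune2} and~\ref{split}(3), exactly $e(P)-(b-1)-s$ lunes are not closed. There are $e(P)$ lunes in all, so $q(P)=b-1+s$.

By Proposition~\ref{frame}(2), $z(B)=f_4(B)$ for every piece $B$. Thus (\ref{euler}) yields
\begin{align*}
17(e(\Gamma(B))-1)-45(n(B)-2)&=23f_4(B)+3f_3(B)-17\\
&=\varphi(B)+11q(B)-11.
\end{align*}
Summing over the pieces and using Lemma~\ref{split}(2), we get
\[
\xi(G)-11=17(e(G)-1)-45(n(G)-2)=\sum_B\varphi(B)+11(q(P)-b).
\]
Since $q(P)-b=s-1$, this is (\ref{id}).
\end{proof}

\section{Proofs of Theorems~\ref{main1}, \ref{main2} and~\ref{main3}}\label{sec6}

\subsection{Maximal 1-planar graphs $G(k,J,a,s)$}

We first show that admissible assemblies are maximal under every redrawing.

\begin{proposition}\label{assembly}
Every admissible assembly $G$ is maximal $1$-planar.
\end{proposition}

\begin{proof}
By induction, an assembly is $2$-connected and has a $1$-planar drawing in which all seams are clean. Indeed, one of the two smaller assemblies can be drawn in a thin region alongside the chosen seam of the other.

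Let $T$ be the graph whose nodes are the parts and the seams of $G$, with each part joined to its seams. By induction again, $T$ is a tree, and the nodes containing any given vertex of $G$ form a subtree.

\setcounter{claim}{0}
\begin{claim}\label{branch}
Let $A$ be a part and let $w\notin V(A)$. Let $g$ be the seam following $A$ on a path of $T$ from $A$ to a part containing $w$. Then both ends of $g$ are neighbours of the component of $G-V(A)$ containing $w$.
\end{claim}

\begin{proof}
Let $T'$ be the component of $T-A$ containing $g$, and let $W$ be the set of vertices outside $V(A)$ that lie in a part of $T'$. Then $w\in W$. By the subtree property, all parts containing a vertex of $W$ belong to $T'$, and these parts meet $V(A)$ only in ends of $g$. So the ends of $g$ are the only possible neighbours in $V(A)$ of the component containing $w$. As $G$ is $2$-connected, both are neighbours.
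\end{proof}

Suppose that $H=G+xy$ is $1$-planar, where $x$ and $y$ are non-adjacent in $G$. Take a shortest path $A_1g_1A_2\cdots g_{\ell-1}A_\ell$ in $T$ from a part containing $x$ to a part containing $y$. If $\ell=1$, then $A_1$ is not complete. So it is optimal and not induced in $H$, contrary to Lemma~\ref{rigid}.

Hence $\ell\ge2$. By the choice of the path, $x$ lies only in $A_1$ and $y$ only in $A_\ell$ among these parts. In particular, neither is an end of $g_1$. By admissibility, $A_1$ or $A_2$ is optimal.

\medskip
\noindent{\bf Case 1}: $A_1$ is optimal.

By Claim~\ref{branch}, the component of $H-V(A_1)$ containing $y$ is adjacent to both ends of $g_1$. It is also adjacent to $x$.

\medskip
\noindent{\bf Case 2}: $A_2$ is optimal.

By Claim~\ref{branch}, the component of $H-V(A_2)$ containing $x$ is adjacent to both ends of $g_1$. If $\ell=2$, it is also adjacent to $y\in V(A_2)$. If $\ell\ge3$, it contains $y$, and so it is also adjacent to both ends of $g_2\ne g_1$.

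\medskip
In each case a component has at least three neighbours in an optimal subgraph, contrary to Lemma~\ref{rigid}.
\end{proof}

Let $k\ge1$ and $J\in\{0,2,3,4,\dots\}$, and let $a,s\ge0$ be integers with $a+s\le12$. Take $k-1$ optimal parts of order $8$ and one of order $8+J$, which exists by Lemma~\ref{opt}(a). Identify one seam from each of them into a single edge. The resulting assembly has $6k+J+2$ vertices, $23k+4J+1$ edges and $11k+2J+1\ge12$ seams. Attach a copy of $K_4$ along each of $a$ of these seams, attach nothing along $s$ others, and attach a copy of $K_3$ along each of the rest. Denote any graph obtained in this way by $G(k,J,a,s)$.

\begin{proposition}\label{family}
The graph $G=G(k,J,a,s)$ is maximal $1$-planar, and
\[
n(G)=3+17k+3J+a-s,\qquad \xi(G)=J+6a+11s.
\]
\end{proposition}

\begin{proof}
The assembly is admissible, so Proposition~\ref{assembly} applies. Each $K_3$ adds one vertex and two edges, and each $K_4$ adds two vertices and five edges. This gives the stated order and $e(G)=3+45k+8J+3a-2s$, from which the value of $\xi(G)$ follows.
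\end{proof}

\subsection{Proofs of Theorems~\ref{main1} and~\ref{main2}}

\noindent{\bf Proof of Theorem~\ref{main1}}.
Let $G$ be maximal $1$-planar with $n(G)\ge3$. By (\ref{phi}) and (\ref{id}), we have $\xi(G)\ge0$, which is the required bound.

Assume that $\xi(G)=0$. Then $s=0$, and every piece is a triangle or a quadrangulation of order $8$. Reversing the splittings shows that $G$ is an assembly whose parts are the graphs $\Gamma(B)$ and whose seams are the edges of the pieces. By Lemma~\ref{opt}(a), each part is $K_3$ or $K_{2,2,2,2}$. The edges of triangles are open and those of quadrangulations are closed. Since $s=0$, Lemmas~\ref{lune2} and~\ref{split}(4) show that each seam lies in exactly one triangular part.

Conversely, let $G$ be an assembly of $k$ copies of $K_{2,2,2,2}$ and $h$ copies of $K_3$ in which each seam lies in exactly one of the latter. It is admissible, and hence maximal $1$-planar. Counting its seams in two ways gives $12k+3h-(k+h-1)=3h$, so $h=11k+1$. Therefore $n(G)=2+6k+h=17k+3$ and $e(G)=1+23k+2h=45k+3$. Thus $\xi(G)=0$.
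\hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem~\ref{main2}}.
Let $\rho(n)\in\{0,1,\dots,16\}$ be the residue of $84-45n$ modulo $17$. A graph $G$ of order $n$ has size $\Ceil{\frac{45n-84}{17}}+i$ if and only if $\xi(G)=\rho(n)+17i$. Call $n$ {\it exceptional} if $n\equiv6\pmod{17}$ or $n\in\{17,18,24\}$. In view of Theorem~\ref{main1}, it suffices to prove the following two claims.

\setcounter{claim}{0}
\begin{claim}
If $G$ is a maximal $1$-planar graph of exceptional order $n\ge17$, then $\xi(G)\ge17$.
\end{claim}

\begin{proof}
Suppose that $\xi(G)\le16$, so that $\xi(G)=\rho(n)$. If $n\equiv6\pmod{17}$, then $\rho(n)=1$. This is impossible, because every non-zero term in (\ref{id}) is at least $2$. So $n\in\{17,18,24\}$.

Use the notation of Proposition~\ref{identity}. By (\ref{phi}), no piece is a hybrid. Let $k$ be the number of quadrangulations among the pieces, and let $J$ be the sum of $f_4(B)-6$ over them. Note that $J\ne1$. Let $a$ be the sum of $n(B)-3$ over the triangulations. Then
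\[
\xi(G)=J+6a+11s,\qquad b-1+s=q(P)=12k+2J.
\]
If $k=0$, then $b=1$ and $\xi(G)=6(n-3)>16$. Hence $k\ge1$. By Lemma~\ref{split}(2),
\[
n=2+(6k+J)+(b-k+a)=3+17k+3J+a-s.
\]
Since $\xi(G)\le16$, we have $s\le1$ and so $n\ge19$. Thus $n=24$ and $\xi(G)=\rho(24)=7$. As $J\ne1$, this forces $(J,a,s)=(7,0,0)$. But then $n\ge41$, a contradiction.
\end{proof}

\begin{claim}
For every $n\ge17$ there is a maximal $1$-planar graph $G$ of order $n$ with $\xi(G)\le33$, and with $\xi(G)\le16$ if $n$ is not exceptional.
\end{claim}

\begin{proof}
Table~\ref{tab} lists the order $n$ and the value of $\xi$ for some graphs $G(1,J,a,s)$, computed from Proposition~\ref{family}. Increasing $k$ by one adds $17$ to the order and does not change $\xi$. The rows with $n\notin\{17,18,24\}$ represent all residues modulo $17$, and so they cover every $n\ge19$ other than $24$. Among them, only the row $n=23$ has $\xi>16$, and its residue is exceptional. The remaining three rows cover $17$, $18$ and $24$.
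\end{proof}

This proves Theorem~\ref{main2}.\hfill$\Box$

\begin{table}[ht]
\centering
\begin{tabular}{ccc|ccc|ccc|ccc}
\toprule
$n$&$(J,a,s)$&$\xi$&$n$&$(J,a,s)$&$\xi$&$n$&$(J,a,s)$&$\xi$&$n$&$(J,a,s)$&$\xi$\\
\midrule
17&$(0,0,3)$&33&22&$(0,2,0)$&12&27&$(2,1,0)$&8&32&$(4,0,0)$&4\\
18&$(0,0,2)$&22&23&$(0,3,0)$&18&28&$(3,0,1)$&14&33&$(4,1,0)$&10\\
19&$(0,0,1)$&11&24&$(0,4,0)$&24&29&$(3,0,0)$&3&34&$(5,0,1)$&16\\
20&$(0,0,0)$&0&25&$(2,0,1)$&13&30&$(3,1,0)$&9&35&$(5,0,0)$&5\\
21&$(0,1,0)$&6&26&$(2,0,0)$&2&31&$(4,0,1)$&15&41&$(7,0,0)$&7\\
\bottomrule
\end{tabular}
\caption{The graphs $G(1,J,a,s)$ used in the proof of Theorem~\ref{main2}}
\label{tab}
\end{table}

\subsection{Proof of Theorem~\ref{main3}}

Let $P$ be the frame of Proposition~\ref{frame}, and let $z=z(P)$. By Lemma~\ref{draw}, $z\ge c$. The inequality in (a) therefore follows from Proposition~\ref{ineq} and the integrality of $e(G)$.

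The same proposition shows that $3e(G)-7n+11$ is at least $2$ if $z=0$, at least $5$ if $z=1$, and at least $6$ if $z\ge2$. This gives both inequalities in (b). The last assertion of (b) follows because $m(n)<\frac73n-2$ by Theorem~\ref{thm-H}.

It remains to show that (a) is sharp. Let $c\ge6$ with $c\not\equiv1\pmod6$, and put $k=\lfloor c/6\rfloor$. By Lemma~\ref{opt}(a), there are optimal $1$-plane graphs $A_1,\dots,A_k$, of which the first $k-1$ have order $8$ and the last has order $8+c-6k$. Then $\sum(n(A_i)-2)=c$.

From the sphere carrying $A_i$, remove one nest together with its clean edge. What is left is a closed disc with exactly two vertices on its boundary. Place these $k$ discs side by side on one sphere so that they meet only in these two vertices $u$ and $v$, and draw the edge $uv$ in one of the $k$ gaps. The crossed edges now cut the sphere into $2c$ regions. Each region has exactly two vertices on its boundary, and they are adjacent. In every region, insert a new vertex and join it to these two vertices by clean edges. Call the resulting $1$-plane graph $G_c$.

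Any further edge would have to stay within one region, whose closure contains only three vertices, all pairwise adjacent. So $G_c$ is maximal $1$-plane. Its order is $n=3c+2$, and
\[
e(G_c)=(4c-k+1)+4c=\frac{7n-11}{3}+\Ceil{\frac{5c}{6}}.
\]
The given drawing has $c$ crossings. In any drawing of $G_c$, the edges of $A_i$ form at least $e(A_i)-3n(A_i)+6=n(A_i)-2$ crossings among themselves. No crossing is counted for two indices $i$, because the graphs $A_i$ share only the edge $uv$. Hence $\crn(G_c)=c$, and the proof is complete.
\hfill$\Box$

\end{document}
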